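\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Equidistribution on algebraic curves]{An elementary proof of equidistribution for weakly holomorphic sections on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32L10; Secondary 30F10, 31A05, 32U40.}
\keywords{Bergman kernel, Fubini-Study measure, singular Hermitian metric, Green function, atomization}

\begin{abstract}
Coman and Marinescu proved that the curvature of a positive singular Hermitian line bundle on an algebraic curve is the limit of the normalized Fubini-Study measures of its powers, and that the normalized logarithms of the Bergman kernels tend to zero. We give a short proof that uses neither the Ohsawa-Takegoshi theorem nor any $\overline\partial$-estimate. One section of each power suffices. Its zeros are found by repeatedly removing a fixed mass from the curvature, always from a smallest possible ball.
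\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Tian \cite{Ti90}, the curvature of a positive line bundle on a compact K\"ahler manifold is the limit of the normalized Fubini-Study forms of its high powers. Coman and Marinescu \cite{CM15} extended this to singular metrics whose curvature is a K\"ahler current. With Ma they treated normal K\"ahler spaces \cite{CMM17} and normal Moishezon spaces \cite{CMM24}. In dimension one the normality assumption was removed in \cite{CM22}. This note gives an elementary proof of the main theorem of \cite{CM22}, whose setting is as follows.

\smallskip

(A) $X$ is an irreducible curve in $\mathbb P^N$, with singular set $\Sigma$ and a Hermitian form $\omega$.

\smallskip

(B) $(L,h)$ is a singular Hermitian holomorphic line bundle on $X$. Its weights are weakly subharmonic, and there is $\varepsilon>0$ with $c_1(L,h)\geq\varepsilon\omega$ on $X\setminus\Sigma$.

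\smallskip

(C) $\sigma:Y\to X$ is the normalization, so $Y$ is a compact connected Riemann surface.

\smallskip

Write $h_p$ for the induced metric on $L^p=L^{\otimes p}$, and put $\|S\|_p^2=\int_{X\setminus\Sigma}|S|^2_{h_p}\,\omega$. There are three Bergman spaces
\begin{equation}\label{e:spaces}
H^0_{c,(2)}(X,L^p)\subset H^0_{w,(2)}(X,L^p)\subset H^0_{(2)}(X\setminus\Sigma,L^p).
\end{equation}
The largest consists of all holomorphic sections over $X\setminus\Sigma$ with $\|S\|_p<\infty$. In the middle one, the coefficients of $S$ in local holomorphic frames must be bounded near $\Sigma$. In the smallest, they must extend continuously to $\Sigma$. The corresponding Bergman kernel functions are $P_{c,p},P_{w,p},P_p$, and the Fubini-Study measures are $\gamma_{c,p},\gamma_{w,p},\gamma_p$ (see Section \ref{S:BFS}). The last is a signed measure, with positive variation $\gamma_p^+$.

\begin{Theorem}[{\cite[Theorem 1.1]{CM22}}]\label{T:main}
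Assume (A) and (B), and let $p\to\infty$.

(i) The functions $\frac1p\log P_{c,p}$, $\frac1p\log P_{w,p}$ and $\frac1p\log P_p$ tend to $0$ in $L^1(X,\omega)$.

(ii) The measures $\frac1p\gamma_{c,p}$, $\frac1p\gamma_{w,p}$, $\frac1p\gamma_p$ and $\frac1p\gamma_p^+$ tend weakly to $c_1(L,h)$ on $X$.
\end{Theorem}

The difficulty lies in bounding the kernels from below. The proof in \cite{CM22} follows Demailly \cite{D93}. At each point it produces a local section by the Ohsawa-Takegoshi theorem \cite{OT87}. It globalizes that section by solving a $\overline\partial$-equation on $X\setminus\Sigma$, using a modified base metric and three auxiliary weights. A compactness theorem for subharmonic functions then carries the convergence across $\Sigma$.

None of these steps is needed here. For convergence in $L^1$ it is enough to find, for each $p$, one section whose $L^2$ norm exceeds its geometric mean by a subexponential factor. We prove that such a section exists.

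\begin{Theorem}\label{T:section}
Let $Y$ be a compact connected Riemann surface with a smooth positive area form $\theta$ of mass $1$, and let $D$ be an effective divisor on $Y$. Let $(F,h)$ be a singular Hermitian holomorphic line bundle on $Y$ with subharmonic weights and curvature measure $\mu$. Suppose that some positive measure $\tau\neq0$ satisfies $\tau\leq\mu$ and $\tau\leq\theta$. Then for all large $p$ there is a nonzero $s_p\in H^0(Y,F^p)$ with
\[
\di(s_p)\geq D,\qquad\int_Y\log|s_p|_{h_p}\,\theta=0,\qquad\int_Y|s_p|^2_{h_p}\,\theta\leq e^{o(p)}.
\]
\end{Theorem}

The only inputs are the Green function, the Poincar\'e-Lelong formula and Riemann's inequality. We cut most of the measure $p\mu$ into pieces of mass slightly less than $1$, taking each piece from a smallest ball that can supply it. The section is required to vanish at the centers of the balls. The minimality of the radii gives all the estimates (Lemma \ref{L:key}). The singularities of $X$ enter the construction only through the fixed divisor $D$.

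Replacing a Riesz measure by point masses is a classical technique, developed by Yulmukhametov \cite{Yu85} and Drasin \cite{Dr01}. The earlier result closest to Theorem \ref{T:section} is that of Popovici \cite[Theorem 1.1]{Po08}. He applies their partition into rectangles to construct functions $f_p$ on a small disc for which $\int|f_p|^2e^{-2p\varphi}$ grows slowly, where $\varphi$ is subharmonic. The device of using pieces of mass just below $1$ appears there. We use neither his theorem nor that partition.

The selection of smallest balls is in the spirit of Cartan's lemma \cite{Ca28}. For finite point sets it is the \emph{quorum clustering} of Carmi, Dolev, Har-Peled, Katz and Segal \cite{CDHKS} (see also \cite[Section 2.2.1]{HK}). Describing a section through its zeros and the Green function is standard, see \cite{Ze11,HX26}. For a multiple of a smooth area form, Hedenmalm and Xie \cite{HX26} prove a much sharper estimate than Lemma \ref{L:key}. The routine parts of our argument, namely Section \ref{S:BFS}, the upper bound by Jensen's inequality and the passage from (i) to (ii), follow \cite{CM22} and are proved again here.

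The method is one-dimensional. It also does not recover the pointwise lower bound for $P_{c,p}$ obtained in the course of the proof in \cite{CM22}, which Theorem \ref{T:main} does not require.

Section \ref{S:prelim} collects the classical facts, and Section \ref{S:BFS} transfers the Bergman spaces to the normalization. Both theorems are proved in Section \ref{S:proofs}. Section \ref{S:ex} discusses the scope of the hypotheses.

\section{Preliminaries}\label{S:prelim}

We use $dd^c=\frac i\pi\partial\overline\partial$, so that $dd^c\log|\zeta|=\delta_0$. Area forms are identified with measures, and $[Z]$ is the sum of the Dirac masses of a divisor $Z$, with multiplicities. Let $Y$ be a compact connected Riemann surface of genus $g$, with a smooth positive area form $\theta$ of mass $1$. We need three textbook facts.

\smallskip

(F1) A line bundle $E$ on $Y$ with $\deg E\geq0$ satisfies
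\[
\deg E+1-g\leq\dim H^0(Y,E)\leq\deg E+1.
\]
The lower bound is Riemann's inequality \cite[\S16]{Fo81}. The upper bound holds because a nonzero section has exactly $\deg E$ zeros.

\smallskip

(F2) Let $(F,h)$ have subharmonic weights. This means that $|e|_h=e^{-\varphi}$ with $\varphi$ subharmonic and locally integrable, for each local holomorphic frame $e$. The curvature measure $\mu$ is given locally by $dd^c\varphi$ and has mass $\deg F$. Every nonzero $s\in H^0(Y,F^p)$ satisfies the Poincar\'e-Lelong formula $dd^c\log|s|_{h_p}=[\di(s)]-p\mu$.

\smallskip

(F3) There is a symmetric Green function $G(x,y)$, smooth off the diagonal, such that $dd^cG(\cdot,y)=\delta_y-\theta$ and $\int_YG(\cdot,y)\,\theta$ is independent of $y$. In any local coordinate $\zeta$, the difference $G(x,y)-\log|\zeta(x)-\zeta(y)|$ is smooth across the diagonal. See \cite[Chapter II]{La88} or \cite[Section 2.1]{HX26}.

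\smallskip

We subtract a constant so that $G\leq0$, and write $\int_YG(\cdot,y)\,\theta=-\kappa$. The potential of a finite positive measure $\lambda$ is $U^\lambda(x)=\int_YG(x,y)\,d\lambda(y)$. It is integrable, it decreases when $\lambda$ increases, and
\begin{equation}\label{e:pot}
dd^cU^\lambda=\lambda-\lambda(Y)\theta,\qquad\int_YU^\lambda\,\theta=-\kappa\lambda(Y),\qquad U^\theta=-\kappa.
\end{equation}
It is convenient to measure distances by $\rho=e^G\in[0,1]$. By a \emph{ball} we mean a set
\[
B(x,t)=\{y\in Y:\rho(x,y)\leq t\},\qquad 0\leq t\leq1.
\]

\begin{Lemma}\label{L:rho}
There is $A\geq1$ such that, for all $x,y,z\in Y$, all $t\in[0,1]$ and all finite positive measures $\lambda$,
\begin{gather}
\rho(x,z)\leq\rho(x,y)+A\rho(y,z),\label{e:tri}\\
A^{-1}t^2\lambda(Y)\leq\int_Y\lambda(B(x,t))\,\theta(x)\leq At^2\lambda(Y).\label{e:area}
\end{gather}
\end{Lemma}

\begin{proof}
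Off the diagonal $\rho$ is smooth and positive. Near the diagonal it is $|\zeta(x)-\zeta(y)|$ times a smooth positive function. By compactness, $\rho$ is Lipschitz on $Y\times Y$ and comparable to a Riemannian distance. This gives \eqref{e:tri}, and shows that $\theta(B(y,t))$ is comparable to $t^2$. By symmetry and Fubini's theorem, the integral in \eqref{e:area} equals $\int_Y\theta(B(y,t))\,d\lambda(y)$.
\end{proof}

\begin{Lemma}\label{L:rep}
In the setting of (F2), if $s\neq0$ is scaled so that $\int_Y\log|s|_{h_p}\,\theta=0$, then
\[
\log|s|_{h_p}=U^{[\di(s)]}-pU^\mu\quad\text{almost everywhere.}
\]
\end{Lemma}

\begin{proof}
The measures $[\di(s)]$ and $p\mu$ have equal mass. By (F2) and \eqref{e:pot}, both sides have the same $dd^c$ and have mean zero. A harmonic function on $Y$ is constant.
\end{proof}

\section{Bergman kernels and Fubini-Study measures}\label{S:BFS}

Assume (A)--(C), and fix $\theta$ on $Y$ as above. The map $\sigma$ is biholomorphic outside the finite set $\sigma^{-1}(\Sigma)$. By definition, $\omega$ is the restriction of a smooth Hermitian form under local embeddings of $X$ in affine space, and smooth functions on $X$ are likewise restrictions of smooth functions. Hence
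\begin{equation}\label{e:forms}
\sigma^*\omega\leq C_0\theta\ \text{ on }Y,\qquad|dd^c\chi|\leq C_\chi\,\omega\ \text{ on }X\setminus\Sigma,
\end{equation}
for some $C_0>0$ and for every smooth $\chi$. In a coordinate $\zeta$ centered at $y\in Y$, the density of $\sigma^*\omega$ is comparable to $|\zeta|^{2\alpha(y)}$, where $\alpha(y)$ is the vanishing order of $d\sigma$ at $y$. Put $R=\sum_y\alpha(y)y$. This is an effective divisor supported in $\sigma^{-1}(\Sigma)$.

For a function $u$ on an open subset of $X$, the distribution $dd^cu$ is defined by $\chi\mapsto\int_{X\setminus\Sigma}u\,dd^c\chi$. If $u\circ\sigma$ is locally integrable for $\theta$, then $u$ is locally integrable for $\omega$, and a change of variables gives
\begin{equation}\label{e:push}
dd^cu=\sigma_*\,dd^c(u\circ\sigma).
\end{equation}

The weights $\varphi$ of $h$ are \emph{weakly subharmonic} when they are subharmonic (and locally integrable) off $\Sigma$ and bounded above near $\Sigma$. Then $\varphi\circ\sigma$ extends subharmonically across $\sigma^{-1}(\Sigma)$. So $F=\sigma^*L$, with the pulled back metric, is as in (F2). If $\mu$ is its curvature measure, then $c_1(L,h)=dd^c\varphi=\sigma_*\mu$.

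\begin{Lemma}\label{L:dim}
Pullback by $\sigma$ embeds $H^0_{(2)}(X\setminus\Sigma,L^p)$ in $H^0(Y,F^p\otimes\cO(R))$. In particular, the spaces \eqref{e:spaces} have dimension $O(p)$.
\end{Lemma}

\begin{proof}
Let $\|S\|_p<\infty$, and write $S=fe^{\otimes p}$ in a frame $e$ near $\sigma(y)\in\Sigma$. The weight is bounded above, so $\zeta^{\alpha(y)}f\circ\sigma$ is holomorphic and square integrable on a punctured disc about $y$. Its singularity is therefore removable. The dimension bound follows from (F1).
\end{proof}

Let $V\neq0$ be a subspace of $H^0_{(2)}(X\setminus\Sigma,L^p)$, with orthonormal basis $S_j=f_je^{\otimes p}$. Its Bergman kernel function $P$ and Fubini-Study measure $\gamma$ are
\[
P=\sum_j|S_j|^2_{h_p},\qquad\gamma=dd^cu,\quad\text{where locally }u=\frac12\log\sum_j|f_j|^2.
\]
Orthonormality and the Cauchy-Schwarz inequality give
\begin{equation}\label{e:P}
\int_XP\,\omega=\dim V,\qquad|S|^2_{h_p}\leq\|S\|_p^2\,P\quad\text{a.e., for }S\in V.
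\end{equation}
By Lemma \ref{L:dim}, $u\circ\sigma+\alpha(y)\log|\zeta|$ is subharmonic near each $y\in Y$. Also $\frac12\log P=u-p\varphi$. By \eqref{e:push} it follows that $\log P\in L^1(X,\omega)$, that $\gamma$ is a signed measure, and that
\begin{equation}\label{e:FS}
\gamma+\sigma_*[R]\geq0,\qquad\gamma-p\,c_1(L,h)=\frac12\,dd^c\log P.
\end{equation}

\section{Proof of Theorems \ref{T:main} and \ref{T:section}}\label{S:proofs}

The following lemma locates the zeros. It holds for an arbitrary measure, with the constant $A$ of Lemma \ref{L:rho}.

\begin{Lemma}\label{L:key}
Let $0<\delta<1$, let $n\geq1$ be an integer, and let $\nu$ be a positive measure on $Y$ of mass $(1-\delta)n$. There are points $z_1,\dots,z_n\in Y$, not necessarily distinct, such that
\[
\int_Y\exp\Big(2\sum_{j=1}^nG(x,z_j)-2U^\nu(x)\Big)\,\theta(x)\leq\Big(1+\frac{An}\delta\Big)\exp\big(4A^2n^{1-\delta/2}\big).
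\]
\end{Lemma}

\begin{proof}
\emph{Step 1: the points.} Put $a=1-\delta$ and $\lambda_1=\nu$. For $j=1,\dots,n$, suppose that $\lambda_j\geq0$ has mass $a(n-j+1)$. Among the balls of $\lambda_j$-mass at least $a$, choose one $B(z_j,r_j)$ of least radius. It exists because $B(z,1)=Y$ and $(z,r)\mapsto\lambda_j(B(z,r))$ is upper semicontinuous on the compact set $Y\times[0,1]$. Let $\nu_j\leq\lambda_j$ be the restriction of $\lambda_j$ to this ball, scaled down to mass $a$. Set $\lambda_{j+1}=\lambda_j-\nu_j$.

Thus $\nu=\nu_1+\dots+\nu_n$ and $\lambda_j=\nu_j+\dots+\nu_n$. By minimality,
\begin{equation}\label{e:min}
\lambda_j(B(x,t))<a\qquad\text{for all }x\in Y\text{ and }0\leq t<r_j.
\end{equation}
We draw two consequences. First, integrating \eqref{e:min} in $x$ and using \eqref{e:area} gives $r_j^2\leq A/(n-j+1)$. Hence
\begin{equation}\label{e:radii}
\sum_{j=1}^nr_j^\delta\leq A\sum_{k=1}^nk^{-\delta/2}\leq2An^{1-\delta/2}.
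\end{equation}
Second,
\begin{equation}\label{e:m}
m(x,t):=\sum_{j:\,r_j>t}\nu_j(B(x,t))\leq a.
\end{equation}
Indeed, if $i$ is the first index in this sum, then the sum is at most $\lambda_i(B(x,t))$, and \eqref{e:min} applies.

\smallskip

\emph{Step 2: a pointwise bound.} Fix $x$ with $U^\nu(x)>-\infty$. This holds for almost every $x$, and it implies $\nu(\{x\})=0$. For $y\in B(z_j,r_j)\setminus\{x\}$, put $M=\max\{\rho(x,y),r_j\}$. Since $r_j\leq M\leq1$, we have $M\leq M^a$ and $r_j\leq r_j^\delta M^a$. So \eqref{e:tri} gives
\[
\rho(x,z_j)\leq M+Ar_j\leq(1+Ar_j^\delta)M^a.
\]
Taking logarithms,
\[
G(x,z_j)\leq Ar_j^\delta+a\log M=Ar_j^\delta+a\,G(x,y)+a\int_0^{r_j}\mathbf 1_{B(x,t)}(y)\,\frac{dt}t.
\]
Average in $y$ against the probability measure $\nu_j/a$, and sum over $j$. By \eqref{e:radii},
\begin{equation}\label{e:point}
\sum_{j=1}^nG(x,z_j)-U^\nu(x)\leq2A^2n^{1-\delta/2}+W_0(x),\qquad W_s(x):=\int_s^1m(x,t)\,\frac{dt}t.
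\end{equation}

\emph{Step 3: integration.} By \eqref{e:m} we have $e^{2W_s(x)}\leq s^{-2a}$, and clearly $m(x,s)\leq\nu(B(x,s))$. The function $s\mapsto e^{2W_s(x)}$ is locally Lipschitz on $(0,1]$ and equals $1$ at $s=1$. Integrating its derivative gives
\[
e^{2W_0(x)}=1+2\int_0^1e^{2W_s(x)}m(x,s)\,\frac{ds}s\leq1+2\int_0^1s^{-2a-1}\nu(B(x,s))\,ds.
\]
Now \eqref{e:area} and $\nu(Y)\leq n$ yield
\[
\int_Ye^{2W_0}\,\theta\leq1+2An\int_0^1s^{1-2a}\,ds=1+\frac{An}\delta.
\]
Together with \eqref{e:point}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:section}]
Note that $\deg F=\mu(Y)>0$. For large $p$ put
\[
n=p\deg F-\deg D-g,\qquad\delta=\frac1{\sqrt{\log n}},\qquad b=\frac{\delta n+\deg D+g}{\tau(Y)}.
\]
Since $b=o(p)$ and $\tau\leq\mu$, the measure $\nu=p\mu-b\tau$ is positive for large $p$. Its mass is $(1-\delta)n$. Let $z_1,\dots,z_n$ be the points given by Lemma \ref{L:key}.

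The bundle $F^p\otimes\cO(-D-z_1-\dots-z_n)$ has degree $g$. By (F1) there is a nonzero $s_p\in H^0(Y,F^p)$ with $\di(s_p)\geq D+z_1+\dots+z_n$. Scale it so that $\int_Y\log|s_p|_{h_p}\,\theta=0$. Since $G\leq0$, the zeros other than the $z_j$ only lower the potential of $[\di(s_p)]$. Since $\tau\leq\theta$, we have $U^\tau\geq U^\theta=-\kappa$. Lemma \ref{L:rep} therefore gives
\[
\log|s_p|_{h_p}=U^{[\di(s_p)]}-U^\nu-bU^\tau\leq\sum_{j=1}^nG(\cdot,z_j)-U^\nu+\kappa b\quad\text{a.e.}
\]
By Lemma \ref{L:key},
\[
\log\int_Y|s_p|^2_{h_p}\,\theta\leq2\kappa b+\log\Big(1+\frac{An}\delta\Big)+4A^2n\,e^{-\frac12\sqrt{\log n}}=o(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $V_p$ be any one of the three spaces \eqref{e:spaces}, with Bergman kernel function $Q_p$ and Fubini-Study measure $\eta_p$.

\smallskip

(i) Put $\tau=\min\{\varepsilon,C_0^{-1}\}\,\sigma^*\omega$. Then $\tau\leq\theta$ by \eqref{e:forms}. Also $\tau\leq\mu$ by (B), because $\tau$ does not charge the finite set $\sigma^{-1}(\Sigma)$. Apply Theorem \ref{T:section} with $D$ the sum of the points of $\sigma^{-1}(\Sigma)$, and write $I_p=\int_Y|s_p|^2_{h_p}\,\theta\leq e^{o(p)}$.

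The section $s_p$ descends to a holomorphic section $S_p$ over $X\setminus\Sigma$, with $\|S_p\|_p^2\leq C_0I_p$. Its local coefficients tend to $0$ along every branch at every point of $\Sigma$. Hence $S_p\in H^0_{c,(2)}(X,L^p)\subset V_p$. In particular $V_p\neq0$, and \eqref{e:P} gives
\begin{equation}\label{e:lower}
Q_p\circ\sigma\geq\frac{|s_p|^2_{h_p}}{C_0I_p}\quad\text{a.e.}
\end{equation}
Write $\log^\pm t=\max\{\pm\log t,0\}$. As $\log|s_p|_{h_p}$ has mean zero, Jensen's inequality gives
\[
\int_Y\log^-|s_p|^2_{h_p}\,\theta=\int_Y\log^+|s_p|^2_{h_p}\,\theta\leq\log(1+I_p).
\]
So by \eqref{e:forms} and \eqref{e:lower},
\[
\int_X\log^-Q_p\,\omega\leq C_0\big(\log(1+I_p)+\log^+(C_0I_p)\big)=o(p).
\]
For the positive part, let $v=\int_X\omega$. Jensen's inequality, \eqref{e:P} and Lemma \ref{L:dim} give
\[
\int_X\log^+Q_p\,\omega\leq v\log\Big(1+\frac{\dim V_p}v\Big)=O(\log p).
\]
This proves (i).

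\smallskip

(ii) For smooth $\chi$ on $X$, we obtain from \eqref{e:FS}, \eqref{e:forms} and (i) that
\[
\Big|\frac1p\int_X\chi\,d\eta_p-\int_X\chi\,dc_1(L,h)\Big|\leq\frac{C_\chi}{2p}\int_X|\log Q_p|\,\omega\longrightarrow0.
\]
Thus the positive measures $\frac1p(\eta_p+\sigma_*[R])$ converge to $c_1(L,h)$ against smooth functions. Taking $\chi=1$ shows that their masses are bounded. Smooth functions are dense in $C(X)$, so the convergence holds against all continuous functions. Hence $\frac1p\eta_p\to c_1(L,h)$ weakly. Finally, \eqref{e:FS} gives $0\leq\eta_p^-\leq\sigma_*[R]$, so $\frac1p\eta_p^+$ has the same limit.
\end{proof}

\section{Examples}\label{S:ex}

The first example records two extensions that need no change in the proof. The second shows that some positivity assumption is necessary.

\begin{Example}
Each point of $\Sigma$ has a local universal denominator \cite[Chapter II, \S7]{Dbook}. This is a holomorphic germ $f$ on $X$, not identically zero on any branch, whose product with every weakly holomorphic germ is holomorphic. Take $D=\sum_{y\in\sigma^{-1}(\Sigma)}\ord_y(f\circ\sigma)\,y$, using the denominator at $\sigma(y)$ in each term. Then $S_p$ is holomorphic on all of $X$. So Theorem \ref{T:main} also holds for the Bergman space of square integrable elements of $H^0(X,L^p)$.

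Moreover, the inequality in (B) was used only to find $\tau$. It suffices that the measure $c_1(L,h)$ is not singular with respect to $\omega$, since one can then take $\tau=\min\{\mu,\theta\}$. For instance, strict positivity on one small disc is enough.
\end{Example}

\begin{Example}
Let $X$ be a smooth elliptic curve, let $x_0\in X$, and let $E$ be a line bundle of degree $0$ that is not torsion. Give $L=\cO(x_0)\otimes E$ the product of the canonical singular metric on $\cO(x_0)$ and a flat metric on $E$. Then $c_1(L,h)=\delta_{x_0}\geq0$. A square integrable holomorphic section of $L^p$ vanishes to order at least $p$ at $x_0$, so it comes from $H^0(X,E^p)=0$. All the Bergman spaces are zero, although $L$ is ample and $h$ has nonnegative curvature.
\end{Example}

\end{document}
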